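\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{subsection}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Adm}{Adm}
\newcommand{\EO}{\mathrm{EO}}
\newcommand{\EOc}{\mathrm{EO}_{\mathrm{cox}}}
\newcommand{\CC}{\textup{(\textbf{CC})}}
\newcommand{\RC}{\textup{(\textbf{RC})}}
\newcommand{\CSC}{\textup{(\textbf{CSC})}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\def\ge{\geqslant}
\def\le{\leqslant}
\def\a{\alpha}
\def\o{\omega}
\def\s{\sigma}
\def\t{\tau}
\def\l{\lambda}
\def\i{^{-1}}
\def\<{\langle}
\def\>{\rangle}
\def\tW{\tilde W}
\def\tSS{\tilde{\mathbb S}}
\def\SS{\mathbb S}
\def\JJ{\mathbb J}
\def\fa{\mathfrak a}
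\def\fc{\mathfrak c}
\def\cc{\mathcal C}
\def\cn{\mathcal N}

\begin{document}

\title[Basic loci of Coxeter type]{Basic loci of Coxeter type by counting fixed vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G\"ortz and He classified the basic loci of Coxeter type at maximal parahoric level and described their Newton and Ekedahl-Oort strata. We give a short proof of these results. It compares the length of an element of the Iwahori-Weyl group with the dimension of its space of fixed vectors. This replaces the type-by-type computation of reduced expressions, supports and Newton points.
\end{abstract}

\maketitle

\section*{Introduction}

For a few families of Shimura varieties, the basic locus of the special fiber is a union of classical Deligne-Lusztig varieties, glued according to a Bruhat-Tits building. The model cases are the unitary groups of signature $(1,n-1)$, treated by Vollaard and Wedhorn \cite{VW} and by Rapoport, Terstiege and Wilson \cite{RTW}. G\"ortz and He \cite{GH} expressed this phenomenon by a group-theoretic condition, called \emph{Coxeter type}, and determined when it holds.

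Let $F$ be a non-archimedean local field, $L$ the completion of its maximal unramified extension and $\s$ the Frobenius. Let $G$ be an absolutely quasi-simple, tamely ramified group over $F$, let $\mu\ne0$ be a minuscule cocharacter, and let $P$ be a $\s$-stable maximal parahoric subgroup of $G(L)$. For $b\in G(L)$, the $\s$-centralizer $\JJ_b$ acts on
\[
X(\mu,b)_P=\{gP\in G(L)/P;\ g\i b\s(g)\in P\Adm(\mu)P\}.
\]
There is one basic class $[\t]$ for which this set is non-empty, and $X(\mu,\t)_P$ is the \emph{basic locus}. We reprove the main results of \cite{GH}.

\begin{thmA}
The triple $(G,\mu,P)$ is of Coxeter type if and only if it appears in Theorem~\ref{classification}.
\end{thmA}

\begin{thmB}
Let $(G,\mu,P)$ be of Coxeter type.
\begin{enumerate}
\item The basic locus is a finite disjoint union of translates of a set $\bigsqcup_\Lambda\cn^o_\Lambda$. Here $\Lambda$ runs over the faces of certain types in the rational building $\mathscr B$ of $\JJ_\t$, and $\cn^o_\Lambda$ is the classical Deligne-Lusztig set of a Coxeter element.
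\item If $b$ is not basic, each non-empty Ekedahl-Oort stratum of $X(\mu,b)_P$ is a single $\JJ_b$-orbit, and has dimension $0$ whenever a dimension is defined. There is at most one such stratum, except for one class $[b]$ in type $(\tilde B_n,\o_1^\vee,\tSS-\{n\},\id)$, for which there are two.
\end{enumerate}
\end{thmB}

\begin{thmC}
Suppose moreover that $F$ is a function field. Then $\cn^o_{\Lambda'}$ lies in the closure of $\cn^o_\Lambda$ if and only if $\Lambda$ and $\Lambda'$ are faces of a common alcove of $\mathscr B$ and the Coxeter element of $\Lambda'$ is at most that of $\Lambda$ in the Bruhat order.
\end{thmC}

The finer statements of \cite[\S5.2]{GH} are proved as Theorem~\ref{main}. Theorem B differs in two places from its wording in the arXiv version of \cite{GH}. The translates in (1) account for the connected components of $G(L)/P$; compare \cite[\S2.4]{GHN2}. In (2), the introduction of \cite{GH} claims transitivity on all of $X(\mu,b)_P$, whereas \cite[\S5.2]{GH} claims it on each stratum. We show that the stronger claim fails exactly in the stated case.

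The proof in \cite{GH} goes through the Dynkin types. It exhibits an offending element in each excluded case, and lists all Ekedahl-Oort elements and their Newton points in each remaining case. G\"ortz, He and Nie \cite{GHN2} later found a numerical criterion, valid at any parahoric level. Their treatment uses dimension estimates obtained by Deligne-Lusztig reduction, the theory of fully Hodge-Newton decomposable pairs \cite{GHN1}, and a list of the basic elements in each case. We keep their criterion, but prove it and draw its consequences by linear algebra.

Let $d(w)$ be the dimension of the space of vectors fixed by $w\s$. For $w\in W_a\t$, with Newton point $\bar\nu_w$, the proof rests on two inequalities:
\begin{itemize}
\item $\ell(w)\ge d(\t)-d(w)$, with equality only for Coxeter elements;
\item $\<\bar\nu_w,2\rho\>\ge d(\t)+d(w)$ if $w$ is not basic.
\end{itemize}
The criterion says that the translations in $\Adm(\mu)$ have length $d(1)+d(\t)$. Counting down from such a translation, we find that an Ekedahl-Oort element has length at most $d(\t)-d(w)$ if it is basic, and at most $d(\t)+d(w)$ otherwise. So it is Coxeter in the first case and straight in the second. The Dynkin types are needed only to solve the criterion and to look at one Weyl group orbit in each solution. In addition, a short computation with double cosets replaces the B\'edard-Lusztig sequences of \cite[\S4]{GH}.

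Section 1 contains the notation and the results that we quote. The inequalities are proved in section 2, and the stratum of a Coxeter element is described in section 3. Section 4 states the main theorems and their relation to earlier work, and section 5 proves them. Theorem B(1) and Theorem C are proved in section 6.

\section{Preliminaries}

\subsection{Notation}
Fix a $\s$-stable alcove $\fa$ in the apartment $\mathcal A$ of a maximal $L$-split torus defined over $F$. Let $I$ be its Iwahori subgroup, $W_0$ the relative Weyl group and $\tW=W_a\rtimes\Omega$ the Iwahori-Weyl group, where $\Omega$ is the stabilizer of $\fa$. We use the same letter for an element of $\tW$ and a lift to $G(L)$. The simple reflections $s_i$ are indexed by $\tSS=\{0,\dots,n\}$ as in \cite{Bou}, and $\SS=\tSS-\{0\}$. For $K\subsetneq\tSS$ we have the finite group $W_K$, the parahoric subgroup $P_K=IW_KI$, and the set ${}^K\tW$ of minimal representatives of $W_K\backslash\tW$.

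Throughout, $P=P_J$ with $J=\tSS-\{v\}$ and $\s(v)=v$, and $\pi\colon G(L)/I\to G(L)/P$ is the projection. We write $\l$ for the dominant image of $\mu$ in the translation subgroup of $\tW$, and define $\t\in\Omega$ by $t^\l\in W_a\t$.

\subsection{Weyl groups}\label{weyl}
Let $V$ be the space of translations of $\mathcal A$, identified with its dual by an invariant inner product. Roots, and the sum $2\rho$ of the positive roots, refer to the reduced root system with affine Weyl group $W_a$. Let $\a_i\in V$ be the gradient of the $i$-th simple affine root. The $\a_i$ span $V$ and have pairwise non-positive inner products. Up to scalars they satisfy one linear relation, and all its coefficients are positive.

An element of $W_a\t$ is determined by its action on $\mathcal A$, so we regard $W_0\l$ as a subset of $V-\{0\}$. For $\xi\in W_0\l$, the translation $t^\xi$ has length $\<\l,2\rho\>$.

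We take as origin the vertex $o$ of $\fa$ fixed by $W_J$. Then $W_J$ and $\s$ act linearly. Let $\cc$ be the open cone where $\a_j>0$ for all $j\in J$. We have $w\in{}^J\tW$ if and only if $w\fa\subset\cc$, and then $\ell(uw)=\ell(u)+\ell(w)$ for $u\in W_J$.

\subsection{$\s$-conjugacy classes}\label{inputs}
For $w\in\tW$, let $V_w\subset V$ be the fixed space of the linear part of $w\s$, and put
\[
d(w)=\dim V_w.
\]
The orthogonal projection $\nu_w$ of $w\s(x)-x$ to $V_w$ is independent of $x\in\mathcal A$. The points $x$ with $w\s(x)=x+\nu_w$ form an affine space $M_w$ under $V_w$. In particular, $\nu_w=0$ if and only if $w\s$ has a fixed point, and we then call $w$ \emph{basic}.

Some power $(w\s)^m$ is the translation by $m\nu_w$. Hence the dominant conjugate $\bar\nu_w$ is the Newton point of the $\s$-conjugacy class $[w]$, and $\<\bar\nu_w,2\rho\>\le\ell(w)$. If equality holds, $w$ is \emph{$\s$-straight}.

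We use four general results, all of which are also inputs to \cite{GH}. Here $\cdot_\s$ denotes $\s$-conjugation.
\begin{enumerate}
\item[(a)] (Kottwitz \cite[4.13]{Ko}.) For $w,w'\in W_a\t$, we have $[w]=[w']$ if and only if $\bar\nu_w=\bar\nu_{w'}$. The relation $[w]\le[w']$ means that $\nu_w$ lies in the convex hull of $W_0\nu_{w'}$.
\item[(b)] (Lang's theorem.) If $K\subsetneq\tSS$ is $\t\s$-stable, then $P_K\t=\{g\i\t\s(g);\ g\in P_K\}$.
\item[(c)] (Lusztig \cite[1.4]{Lu}; see also \cite[\S2]{He1}.) For every $K\subsetneq\tSS$, we have $G(L)=\bigsqcup_{w\in{}^K\tW}P_K\cdot_\s IwI$.
\item[(d)] (He \cite[Proposition 4.5]{He2}.) If $w$ is $\s$-straight, then $IwI=I\cdot_\s w$.
\end{enumerate}

\subsection{Ekedahl-Oort strata}\label{EOdef}
Let $w\in W_a\o$ with $\o\in\Omega$. The \emph{letters} of $w$ are the simple reflections in a reduced expression of $w\o\i$. The smallest $\o\s$-stable subset of $\tSS$ containing them is denoted by $\supp_\s(w)$. If $\supp_\s(w)\ne\tSS$, then $w\s$ fixes the barycenter of a face of $\fa$, so $w$ is basic. We call $w$ a \emph{Coxeter element} if $\supp_\s(w)\neq\tSS$ and $\ell(w)$ is the number of $\o\s$-orbits in $\supp_\s(w)$.

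Let $\Adm(\mu)=\{w;\ w\le t^\xi\text{ for some }\xi\in W_0\l\}$. Passing to the minimal element of a double coset preserves the Bruhat order, so $W_J\Adm(\mu)W_J$ is closed under going down. Set
\[
\EO=W_J\Adm(\mu)W_J\cap{}^J\tW,
\]
and let $\EOc$ be the set of Coxeter elements in $\EO$. By (c), $P\Adm(\mu)P$ is the disjoint union of the \emph{Ekedahl-Oort strata} $P\cdot_\s IwI$ for $w\in\EO$. Accordingly, $X(\mu,b)_P$ is the disjoint union of the sets
\[
X_{J,w}(b)=\{gP;\ g\in G(L),\ g\i b\s(g)\in IwI\},\qquad w\in\EO.
\]
The non-empty sets $[b]\cap P\Adm(\mu)P$ are the \emph{Newton strata}, and $B(G,\mu)_J$ is the set of classes that index them. Following \cite[\S5.1]{GH}, the triple $(G,\mu,J)$ is \emph{of Coxeter type} if
\[
[\t]\cap P\Adm(\mu)P=\bigsqcup_{w\in\EOc}P\cdot_\s IwI.
\]

\section{Length and fixed vectors}

\subsection{Support}
Let $\o\in\Omega$. The orthogonal projection to $V_\o$ sends $\a_i$ to the average of its $\o\s$-orbit. These averages span $V_\o$, and they become linearly independent when one orbit is omitted. Thus
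\[
d(\o)=\sharp(\tSS/\<\o\s\>)-1,\qquad\text{and in particular}\quad d(1)=\sharp(J/\<\s\>).
\]

\begin{lem}\label{count}
Let $w\in W_a\o$ and $K=\supp_\s(w)$.
\begin{enumerate}
\item We have $\ell(w)\ge d(\o)-d(w)$. If equality holds, $w$ is a Coxeter element.
\item If $w$ is a Coxeter element, then $V_w=\{z\in V_\o;\ z\perp\a_i\text{ for }i\in K\}$, and equality holds in \textup{(1)}.
\item If $K$ omits at most one $\o\s$-orbit, then $\ell(w)\ge d(\o)+d(w)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $k$ be the number of orbits in $K$. The space on the right in (2) is always contained in $V_w$, and it has codimension $\min(k,d(\o))$ in $V_\o$. Hence
\[
d(\o)-d(w)\le\min(k,d(\o))\le k\le\ell(w).
\]
Equality forces $\ell(w)=k\le d(\o)$.

(2) Write $w=s_{i_1}\cdots s_{i_k}\o$ and let $z\in V_w$. Then
\[
\o\s(z)=s_{i_k}\cdots s_{i_1}(z)=z+\textstyle\sum_m c_m\a_{i_m},
\]
where $c_m\a_{i_m}$ is the change caused by the $m$-th reflection. The vectors $z$ and $\o\s(z)$ have the same projection to $V_\o$, and the $\a_{i_m}$ have independent projections. So all $c_m$ vanish. Thus $z$ is fixed by each $s_{i_m}$ and by $\o\s$.

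(3) Delete letters from a reduced expression of $w$ until there remains one letter from each of $d(\o)$ orbits. The result is a Coxeter element $c$, and $d(c)=0$ by (2). Each deletion is a multiplication by a reflection, so it changes $d$ by at most one. Hence $d(w)\le\ell(w)-d(\o)$.
\end{proof}

\subsection{Newton points}
A non-basic element has full support, so Lemma~\ref{count}(3) bounds its length from below. The same bound holds for its Newton point.

\begin{prop}\label{newton}
If $w\in W_a\t$ is not basic, then $\<\bar\nu_w,2\rho\>\ge d(\t)+d(w)$.
\end{prop}

\begin{proof}
Let $\mathcal H$ be the set of walls containing $M_w$. It is stable under $w\s$. Choose $x\in M_w$ on no other wall, and an alcove $\fc$ whose closure contains $x$. The group generated by the reflections in $\mathcal H$ is transitive on the chambers cut out by $\mathcal H$. So it contains an element $u$ such that $f=uw\s$ preserves the chamber containing $\fc$. On $M_w$, the map $f$ is still the translation by $\nu_w$.

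No wall in $\mathcal H$ separates $\fc$ from $f^m\fc$, and no other wall passes through a point $f^m(x)=x+m\nu_w$. So the walls separating $\fc$ from $f^m\fc$ are those that cross the segment $[x,x+m\nu_w]$. If there are $N$ of them for $m=1$, there are $mN$ in general. Counting them root by root gives $m\<\bar\nu_w,2\rho\>+O(1)$. Thus $N=\<\bar\nu_w,2\rho\>$.

Write $\fc=y\fa$ with $y\in W_a$, and $y\i fy=w'\s$. Then $w'\in W_a\t$ is not basic, $\ell(w')=N$ and $d(w')\ge d(w)$. Apply Lemma~\ref{count}(3) to $w'$.
\end{proof}

\subsection{The double coset of a translation}
Let $\xi\in W_0\l\cap\bar\cc$. Since $\xi$ is dominant for $J$, we have $\xi=\sum_{j\in J}m_j\a_j$ with $m_j\ge0$. Let $J_\xi$ be the smallest $\s$-stable set containing all $j$ with $m_j>0$. Let $U_\xi$ be the set of minimal representatives of $\mathrm{Stab}_{W_J}(\xi)\backslash W_J$. For $u\in W_J$, note that $d(t^\xi u)=d(u)$, and that $\nu_{t^\xi u}$ is the projection of $\xi$ to $V_u$.

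\begin{lem}\label{coset}
\begin{enumerate}
\item We have $W_Jt^\xi W_J\cap{}^J\tW=t^\xi U_\xi$, and $\ell(t^\xi u)=\<\l,2\rho\>-\ell(u)$ for $u\in U_\xi$.
\item If $u\in W_J$ and $t^\xi u$ is basic, then $\supp_\s(u)\supset J_\xi$.
\item There is a Coxeter element $c\in U_\xi$ with $\supp_\s(c)=J_\xi$, and $t^\xi c$ is basic.
\end{enumerate}
\end{lem}

\begin{proof}
(1) An element of the double coset has the form $t^\eta u$ with $\eta\in W_J\xi$ and $u\in W_J$. Its alcove $\eta+u\fa$ has the vertex $\eta$. So it lies in $\cc$ if and only if $\eta=\xi$ and $s_ju>u$ for all $j\in J$ with $\a_j\perp\xi$. In that case $\ell(u\i)+\ell(t^\xi u)=\ell(u\i t^\xi u)=\<\l,2\rho\>$.

(2) A fixed point $z$ satisfies $\xi=z-u\s(z)$. Let $O\subset J$ be a $\s$-orbit outside $\supp_\s(u)$. In the basis $(\a_j)_{j\in J}$, the sum of the coordinates indexed by $O$ is invariant under $u\s$. Hence $\sum_{j\in O}m_j=0$, and $O$ lies outside $J_\xi$.

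(3) Take a Coxeter element $c\in U_\xi\cap W_{J_\xi}$ of maximal length, and put $K=\supp_\s(c)$. Let $j\in J_\xi-K$. Then $cs_j\notin U_\xi$, so the adjacent alcoves $t^\xi c\fa$ and $t^\xi cs_j\fa$ are separated by a wall of $\cc$. This means that $t^\xi cs_j=s_it^\xi c$ for some $i\in J$, so $s_i\xi=\xi$ and $cs_j=s_ic$. As $s_j$ is not a letter of $c$, we get $i=j$. Reduced words without repeated letters are related by commutations alone, so $s_j$ commutes with every letter of $c$.

Since $J_\xi-K$ is $\s$-stable, its roots are therefore orthogonal to the roots of $K$ as well as to $\xi$. Hence $\sum_{j\in J_\xi-K}m_j\a_j$ is orthogonal to itself, and $K=J_\xi$. Finally, $\xi\perp V_c$ by Lemma~\ref{count}(2).
\end{proof}

\section{Fine affine Deligne-Lusztig varieties}

\subsection{$P$-stable pieces}
For $w\in{}^J\tW$, let $I(J,w,\s)$ be the largest subset of $J$ that is stable under $\Ad(w)\circ\s$.

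\begin{lem}\label{rigid}
Let $w\in{}^J\tW$, $x\in\tW$ and $p\in P$. If $p\cdot_\s IwI$ meets $IxI$, then $\ell(w)\le\ell(x)$. If moreover $x=w$, then $p\in P_{I(J,w,\s)}$.
\end{lem}

\begin{proof}
Let $p\in IuI$ with $u\in W_J$. Then $IuIwI=IuwI$ meets $IxI\s(u)I$. Hence $uw=xu'$ for some $u'\le\s(u)$, and $\ell(u)+\ell(w)\le\ell(x)+\ell(u')$. This proves the first claim.

If $x=w$, it also gives $uw=w\s(u)$. Let $\s(u)=r_1\cdots r_k$ be a reduced expression. The gallery $(wr_1\cdots r_m\fa)_m$ leads in $k$ steps from $\cc$ to $u\cc$, and these cones are separated by $k$ walls through $o$. So every step crosses a wall through $o$, and all $wr_mw\i$ lie in $W_J$. They have length $\ell(wr_m)-\ell(w)=1$, and their product is $u$. Thus $\Ad(w)\circ\s$ preserves the set of letters of $u$.
\end{proof}

\subsection{Coxeter elements}
For $w\in\EOc$, put $K^\flat=\supp_\s(w)$, $K^\sharp=I(J,w,\s)$, $J(w,\s)=K^\flat\cup K^\sharp$ and $Q_w=\JJ_\t\cap P_{J(w,\s)}$. Consider the classical Deligne-Lusztig sets
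\begin{align*}
Y^\flat(w)&=\{gI\in P_{K^\flat}/I;\ g\i\t\s(g)\in IwI\},\\
Y(w)&=\{gP_{K^\sharp}\in P_{J(w,\s)}/P_{K^\sharp};\ g\i\t\s(g)\in P_{K^\sharp}wP_{\s(K^\sharp)}\}.
\end{align*}
The first one belongs to the twisted Coxeter element $w\t\i$ of $W_{K^\flat}$.

\begin{prop}\label{stratum}
\begin{enumerate}
\item The set $K^\sharp$ is the largest $\t\s$-stable subset of $J-K^\flat$ that is not joined to $K^\flat$ in the Dynkin diagram. In particular $J(w,\s)\ne\tSS$.
\item The natural map $Y^\flat(w)\to Y(w)$ is bijective, the natural map $Y(w)\to G(L)/P$ is injective, and
\[
X_{J,w}(\t)=\bigsqcup_{j\in\JJ_\t/Q_w}jY(w).
\]
\end{enumerate}
\end{prop}

\begin{proof}
(1) Any subset as described is stable under $\Ad(w)\circ\s$. We show that $K^\sharp$ is one. As $w\fa\subset\cc$, the map $w\s$ permutes the $\a_i$, $i\in K^\sharp$, without changing signs. So their sum $\beta$ lies in $V_w$. By Lemma~\ref{count}(2), $\beta$ is fixed by $\t\s$ and orthogonal to the roots of $K^\flat$.

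The relation $\beta-\t\s(\beta)=0$ has coefficient sum zero, so it is trivial. Thus $K^\sharp$ is $\t\s$-stable. For $k\in K^\flat-K^\sharp$, the numbers $\<\a_k,\a_i\>$, $i\in K^\sharp$, are non-positive with sum zero, so they vanish. Hence the letters of $w$ in $K^\sharp$ can be moved to the front. Since $w\in{}^J\tW$, there are none, and $K^\sharp\cap K^\flat=\emptyset$. The last claim holds because $\tSS$ is connected.

(2) By (1), $P_{K^\flat}/I\to P_{J(w,\s)}/P_{K^\sharp}$ is an isomorphism of flag varieties. It identifies $Y^\flat(w)$ with $Y(w)$, because $P_{K^\sharp}wP_{\s(K^\sharp)}=IW_{K^\sharp}wI$ meets $P_{K^\flat}\t$ in $IwI$. Clearly $Q_w$ preserves $Y(w)$.

Suppose that $h\i\t\s(h)\in IwI$. By Lang's theorem this element equals $g\i\t\s(g)$ for some $g\in P_{K^\flat}$. Then $gI\in Y^\flat(w)$ and $hg\i\in\JJ_\t$. So the translates of $Y(w)$ cover $X_{J,w}(\t)$. Finally, let $gI,g'I\in Y^\flat(w)$ and $j\in\JJ_\t$ satisfy $gP=jg'P$. Lemma~\ref{rigid} gives $g\i jg'\in P_{K^\sharp}$. Thus $j\in Q_w$, which proves disjointness. The case $j=1$ proves injectivity.
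\end{proof}

\section{Newton strata and Ekedahl-Oort strata}

\subsection{The classification}
We name groups as in \cite[\S4]{Ti}, and extend the families to low rank by $B_2=C_2$, $B\text{-}C_2=C\text{-}B_2$ and $D_3=A_3$. The absolute types of $B\text{-}C_n$, $C\text{-}BC_n$ and $C\text{-}B_n$ are $A_{2n-1}$, $A_{2n}$ and $D_{n+1}$.

\begin{thm}\label{classification}
The triple $(G,\mu,J)$ is of Coxeter type if and only if, up to isomorphism, $(G,J)$ appears in the following table and $\mu$ is the coweight $\o_1^\vee$ of the absolute type of its family.
\begin{center}
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|l|}
\hline
$W_a$ & $J$ & $\s=\id$ on $\tSS$ & $\s\ne\id$ on $\tSS$\\
\hline
$\tilde A_n$, $n\ge1$ & $\SS$ & $A_n$ & ${}^2A'_n$ $(n\ge2)$\\
$\tilde B_n$, $n\ge2$ & $\SS$ & $B_n$, $B\text{-}C_n$ & \\
$\tilde B_n$, $n\ge2$ & $\tSS-\{n\}$ & $B_n$, $B\text{-}C_n$ & ${}^2B_n$, ${}^2B\text{-}C_n$\\
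$\tilde C_n$, $n\ge1$ & $\SS$ or $\tSS-\{n\}$ & $C\text{-}BC_n$, $C\text{-}B_n$ $(n\ge2)$ & \\
$\tilde D_n$, $n\ge3$ & $\SS$ & $D_n$ & ${}^2D_n$\\
\hline
\end{tabular}
\end{center}
\end{thm}

The two choices of $J$ for $C\text{-}B_n$ are isomorphic. This is the table of \cite[\S5.1]{GH}, whose six isolated entries appear here in types $\tilde B_2$ and $\tilde D_3$. The theorem is proved in \S\S\ref{strategy}--\ref{sufficiency}.

\subsection{Ranked posets}
A ranked poset is \emph{almost linear} if $x<y$ holds exactly when $x$ has smaller rank than $y$. For $x,y\in{}^J\tW$, we write $x\le_{J,\s}y$ if $ux\s(u)\i\le y$ for some $u\in W_J$.

\begin{thm}\label{main}
Let $(G,\mu,J)$ be of Coxeter type.
\begin{enumerate}
\item The Ekedahl-Oort stratum of $w\in\EO$ is contained in $[w]$. So the Ekedahl-Oort stratification refines the Newton stratification.
\item The poset $B(G,\mu)_J$ is almost linear.
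\item On $\EOc$, the order $\le_{J,\s}$ is the Bruhat order, and it is almost linear with rank function $\ell$.
\item If $w\in\EO-\EOc$ and $b\in[w]$, then $X_{J,w}(b)$ is a single $\JJ_b$-orbit. It has dimension $0$ whenever a dimension is defined.
\item If $w\in\EOc$, then $X_{J,w}(\t)=\bigsqcup_{j\in\JJ_\t/(\JJ_\t\cap P_{J(w,\s)})}jY(w)$.
\end{enumerate}
\end{thm}

The theorem is proved in \S\ref{proofmain}.

\subsection{Earlier work}
Both theorems, and the statements of Proposition~\ref{stratum} and Theorem~\ref{closure}, are due to G\"ortz and He. The statement of Lemma~\ref{types} is in \cite[\S2.4]{GHN2}, where it is deduced from the lists.

Condition \RC{} below is the maximal parahoric case of the inequality in \cite[Theorem 4.6]{GHN2}, written as an equality. The idea of testing the Coxeter property on an element $t^\xi c$ also goes back to that paper; such elements are studied further in \cite{HNY}. Lemma~\ref{count}(2) is the classical argument for twisted Coxeter elements, cf.\ \cite[\S7]{Sp}. The passage from $w$ to $w'$ in Proposition~\ref{newton} follows the construction of straight elements by He and Nie \cite{HN}. Nie, Schremmer and Yu \cite[Proposition 6.6]{NSY} characterize their elements of minimal Coxeter type by equality in a related bound for the length.

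Our contribution is the use of Lemma~\ref{count} from both ends of $\EO$, together with Proposition~\ref{newton}, and the direct arguments of sections 3 and 6. No result of \cite{GH}, \cite{GHN1} or \cite{GHN2} is used. Unlike \cite{GHN2}, we do not treat non-maximal level.

\section{The study of Ekedahl-Oort elements}

\subsection{General strategy}\label{strategy}
We compare three conditions. The first and the last come from \cite[\S6.1]{GH}.

\smallskip
Coxeter Condition \CC: every basic element of $\EO$ lies in $\EOc$.

Rank Condition \RC: $\<\l,2\rho\>=d(1)+d(\t)$, and $J_\xi=J$ for every $\xi\in W_0\l\cap\bar\cc$.

Coxeter-Straight Condition \CSC: every element of $\EO-\EOc$ is $\s$-straight.
\smallskip

Coxeter type implies \CC, since a basic element of $\EO$ lies in $[\t]$ by \S\ref{inputs}(a). Also, \CSC{} implies Coxeter type. Indeed, the strata of $\EOc$ lie in $[\t]$ by \S\ref{inputs}(b). The other elements of $\EO$ are $\s$-straight of positive length, hence not basic, and their strata avoid $[\t]$ by \S\ref{inputs}(d). It remains to prove that $\CC\Rightarrow\RC\Rightarrow\CSC$ and to solve \RC.

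\subsection{\CC{} implies \RC}
Let $\xi\in W_0\l\cap\bar\cc$. By Lemma~\ref{coset}(2), $t^\xi$ is not basic, so Lemma~\ref{count}(3) applies to it. Take $c$ as in Lemma~\ref{coset}(3). By \CC, $t^\xi c$ is a Coxeter element, so its length is at most $d(\t)$. Therefore
\begin{align*}
d(\t)+d(1)\le\<\l,2\rho\>&=\ell(t^\xi c)+\ell(c)\\
&\le d(\t)+\sharp(J_\xi/\<\s\>)\le d(\t)+d(1).
\end{align*}
Equality holds throughout, and this is \RC.

\subsection{The solutions of \RC}\label{solve}
The equation in \RC{} gives $\<\l,2\rho\>\le2n$. Equality requires that $\s$ and $\t$ act trivially on $\tSS$, and hence that $\l$ lies in the coroot lattice. The second clause of \RC{} is automatic if $J$ is connected, since a non-zero dominant vector then involves every simple root.

By the plates of \cite{Bou}, the numbers $\<\o_i^\vee,2\rho\>$ are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.2}
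\begin{tabular}{|l|l|}
\hline
$A_n$ & $i(n+1-i)$\\
$B_n$, $n\ge3$ & $i(2n-i)$\\
$C_n$, $n\ge2$ & $i(2n+1-i)$, halved if $i=n$\\
$D_n$, $n\ge4$ & $i(2n-1-i)$, halved if $i\ge n-1$\\
$E_6$, $E_7$, $E_8$, $F_4$, $G_2$ & at least $16$, $27$, $58$, $16$, $6$\\
\hline
\end{tabular}
\end{center}
This excludes the exceptional types. We count the group $C\text{-}BC_1$ as being of type $\tilde C_1$.

\subsubsection*{Type $\tilde A_n$}
Here $G$ splits over $L$, so $\l$ is minuscule. We may assume that $v=0$ and $\l=\o_i^\vee$ with $2i\le n+1$. Then $\t$ rotates the diagram by $i$ steps, and $\s$ is trivial or a reflection. After counting orbits and subtracting $n$, the equation reads
\[
(i-1)(n-i)=\begin{cases}\gcd(i,n+1)-1&\text{if }\s=\id,\\ \gcd(2,i,n+1)-1&\text{if }\s\ne\id.\end{cases}
\]
The right side is at most $i-1$. So for either $\s$ the solutions are $i=1$ and $(n,i)=(3,2)$. We regard the latter as $(\tilde D_3,\o_1^\vee)$.

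\subsubsection*{Types $\tilde B_n$, $\tilde C_n$, $\tilde D_n$}
We use the coordinates in which $\a_i=e_i-e_{i+1}$ for $0<i<n$, and $(\a_0,\a_n)$ is $(-e_1-e_2,e_n)$, $(-2e_1,2e_n)$ or $(-e_1-e_2,e_{n-1}+e_n)$ respectively.

All entries of these three rows exceed $n$, so $\l$ is fundamental. Apart from $i=1$, an entry is at most $2n$ only if it is a halved entry of $C_2$, $C_3$, $D_4$ or $D_5$. For $C_3$ and $D_5$ it equals $2n$ and the coweight is not in the coroot lattice. For $D_4$ triality reduces us to $i=1$, and $(\tilde C_2,\o_2^\vee)=(\tilde B_2,\o_1^\vee)$. So we may assume that $\l=e_1$, which also holds for $C\text{-}BC_1$. The equation now restricts $\s$.
\begin{itemize}
\item In type $\tilde B_n$ it reads $d(1)+d(\t)=2n-1$, with $\t=(0\ 1)$. Both diagram automorphisms $\s$ satisfy it.
\item In type $\tilde C_n$ it reads $d(1)+d(\t)=2n$, with $\t=\id$. So $\s=\id$.
\item In type $\tilde D_n$ it reads $d(1)+d(\t)=2n-2$, with $\t=(0\ 1)(n{-}1\ n)$. It says that one of $\s$ and $\t\s$ is trivial or both are transpositions. Equivalently, $\s$ lies in the group generated by $(0\ 1)$ and $(n{-}1\ n)$.
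\end{itemize}

Suppose that $2\le v\le n-1$ in type $\tilde B_n$, that $1\le v\le n-1$ in type $\tilde C_n$, or that $2\le v\le n-2$ in type $\tilde D_n$. Then $\xi=e_{v+1}$ lies in $\bar\cc$, and $J_\xi$ is contained in the $\s$-stable set $\{v+1,\dots,n\}\neq J$. So \RC{} fails.

Up to diagram automorphisms, there remain $v=0$, and $v=n$ in type $\tilde B_n$. Here $J$ is connected, except for $v=2$ in type $\tilde B_2$, where $\xi=-e_2=\frac12(\a_0+\a_1)$. So \RC{} holds for each of the above $\s$ that fixes $v$.

\subsubsection*{The groups}
We read off the groups from \cite[\S4]{Ti}. If $G$ splits over $L$, then $\l=\mu$. This excludes the group $C_n$ with $\l=e_1$, which is not minuscule. For $B\text{-}C_n$ and $C\text{-}BC_n$, the coweight $\o_i^\vee$ with $i\le n$ and its dual both give $\l=e_1+\dots+e_i$. For $C\text{-}B_n$, the coweight $\o_1^\vee$ gives $e_1$, and the two other minuscule coweights give $\frac12(e_1+\dots+e_n)$. The diagram automorphisms that we used preserve the local Dynkin diagram, except for the flip of $C\text{-}BC_n$. Hence the solutions of \RC{} are the triples in Theorem~\ref{classification}.

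\subsection{The set $\EO$}
From now on we assume \RC, with $v=0$ in type $\tilde C_n$.

\begin{lem}\label{shape}
The set $W_0\l\cap\bar\cc$ has a single element $\xi$, and $\EO=\{\t\}\cup t^\xi U_\xi$. Every length from $0$ to $\<\l,2\rho\>$ occurs in $\EO$. If $x,y\in\EO$ have consecutive lengths, then $x\i y$ is a simple reflection. In particular, $\ell(x)<\ell(y)$ implies $x<y$ for $x,y\in\EO$.
\end{lem}

\begin{proof}
Either $W_J=W_0$, or $W_0$ has type $B_n$ and $W_J$ has type $D_n$. In both cases $W_J$ is transitive on $W_0\l$. So all maximal elements of $\Adm(\mu)$ lie in $W_Jt^\xi W_J$. This double coset consists of the elements of $W_a\t$ that move $o$ by a vector in $W_0\l$.

If $v=0$ and $\l$ is minuscule, the double coset contains $\t$. In the two other cases $\t$ fixes $o$, and the double coset contains $s_v\t$. Indeed, in the standard coordinates of the apartment, $s_0$ moves $o=0$ by $e_1$ in type $\tilde C_n$, and $s_n$ moves $o=(\frac12,\dots,\frac12)$ by $-e_n$ in type $\tilde B_n$. The only smaller double coset is then $W_J\t W_J=W_J\t$. Lemma~\ref{coset}(1) now gives the formula for $\EO$, and $t^\xi U_\xi$ contains an element of length at most one.

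Identify $U_\xi$ with $W_J\xi$ by $u\mapsto u\i\xi$, and join two vectors if a simple reflection $s$ exchanges them. Then the edges are the pairs $\{u,us\}$ in $U_\xi$, and $\ell(u)$ is the distance from $\xi$. In standard coordinates for the classical group $W_J$ we have $\xi=e_1$. The graph is a path if $W_J$ has type $A$, $B$ or $C$. In type $D$ it is
\[
e_1\ \text{---}\ \cdots\ \text{---}\ e_{n-1}\ \text{---}\ \{e_n,-e_n\}\ \text{---}\ (-e_{n-1})\ \text{---}\ \cdots\ \text{---}\ (-e_1),
\]
where both middle vectors are joined to both neighbors. So any two vertices at consecutive distances from $\xi$ are joined, and the remaining claims follow.
\end{proof}

\subsection{\RC{} implies \CSC}\label{sufficiency}
The element $\t$ lies in $\EOc$. Let $w=t^\xi u$ with $u\in U_\xi$. Then $d(w)=d(u)$ and
\[
\ell(w)=d(\t)+d(1)-\ell(u).
\]

Suppose that $w$ is basic. Then $\supp_\s(u)=J$ by Lemma~\ref{coset}(2). So $\ell(u)\ge d(1)+d(w)$ by Lemma~\ref{count}(3), that is, $\ell(w)\le d(\t)-d(w)$. By Lemma~\ref{count}(1), $w$ is a Coxeter element.

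Suppose that $w$ is not basic. We have $\ell(u)\ge d(1)-d(w)$ by Lemma~\ref{count}(1). Together with Proposition~\ref{newton}, this gives
\begin{equation}\label{squeeze}
\ell(w)\le d(\t)+d(w)\le\<\bar\nu_w,2\rho\>\le\ell(w).
\end{equation}
So $w$ is $\s$-straight. This proves Theorem~\ref{classification}. \qed

Since $d(w)\ge1$ in the second case, we have also shown that
\begin{equation}\label{threshold}
\EOc=\{w\in\EO;\ w\text{ is basic}\}=\{w\in\EO;\ \ell(w)\le d(\t)\}.
\end{equation}

\subsection{Proof of Theorem~\ref{main}}\label{proofmain}
Part (5) is Proposition~\ref{stratum}. Part (1) and the transitivity in (4) follow from \CSC{} and \S\ref{inputs}(b), (d). Bounded subsets of $\JJ_b$ are relatively compact and the stabilizers are open. So every bounded subset of a $\JJ_b$-orbit is finite, which gives the claim on the dimension.

For (3), let $ux\s(u)\i\le y$ with $x,y\in\EOc$ and $u\in W_J$. Then $\ell(x)\le\ell(ux\s(u)\i)\le\ell(y)$. If $\ell(x)=\ell(y)$, then $y=ux\s(u)\i$, and $x=y$ by \S\ref{inputs}(c). Otherwise $x<y$ by Lemma~\ref{shape}. The same lemma gives almost linearity.

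For (2), let $x,y\in\EO$ be non-basic with $\ell(y)=\ell(x)+1$. By Lemma~\ref{shape}, the linear parts of $x\s$ and $y\s$ differ by a reflection in $W_0$. If $H$ is its hyperplane, then $V_x\cap H=V_y\cap H$. As $d(x)=d(y)-1$ by \eqref{squeeze}, we get $V_x\subset V_y$. Both $\nu_x$ and $\nu_y$ are projections of $\xi$. So $\nu_x$ is the projection of $\nu_y$ to $V_x$, which is the average of the $x\s$-orbit of $\nu_y$. The set $W_0\nu_y$ is stable under $y\s$, and hence under $x\s$. Thus $[x]\le[y]$.

Give the class $[\t]$ rank $0$, and a non-basic class $[w]$, $w\in\EO$, the rank $\<\bar\nu_w,2\rho\>-d(\t)=\ell(w)-d(\t)$. This function is strictly increasing on $B(G,\mu)_J$ and takes all values from $0$ to $d(1)$. The class $[\t]$ is the least element, and we have just seen that classes of consecutive positive ranks are comparable. This proves (2). \qed

\subsection{Proof of Theorem B(2)}
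We must decide when two distinct non-basic elements of $\EO$ lie in the same class. They are $\s$-straight, so they have the same length. Hence $W_J$ has type $D_n$, and they correspond to the two middle vectors in the proof of Lemma~\ref{shape}. In the standard numbering of $D_n$, they are $t^\xi u$ for $u=s_1\cdots s_{n-2}s_{n-1}$ and $u=s_1\cdots s_{n-2}s_n$.

If $\s\ne\id$, it exchanges the last two nodes, so $V_u=0$ by Lemma~\ref{count}(2), and both elements are basic. If $\s=\id$, the projections of $e_1$ to the two spaces $V_u$ are $\frac1n(1,\dots,1,\pm1)$. These are conjugate under $W_0$ if it has type $B_n$, but not if it has type $D_n$. Now apply \S\ref{inputs}(a). \qed

\section{Closure relations}

\subsection{A stratification of the basic locus}\label{building}
Let $(G,\mu,J)$ be of Coxeter type.

\begin{lem}\label{types}
For $w,w'\in\EOc$, we have $w'\le w$ if and only if $\supp_\s(w')\subset\supp_\s(w)$. Moreover, $J(w,\s)$ determines $w$.
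\end{lem}

\begin{proof}
Clearly $w'\le w$ implies the inclusion. Conversely, the inclusion gives $\ell(w')\le\ell(w)$. By Lemma~\ref{shape} we need only exclude that $w'\ne w$ have the same length. In that case take $z\in\EO$ of length $\ell(w)+1$. The elements $w$ and $w'$ arise from a reduced expression of $z$ by deletions at two different places. So $\supp_\s(z)=\supp_\s(w)$. Then $z$ is basic but too long to be a Coxeter element, contrary to \eqref{threshold}.

Now let $J(w,\s)=J(w',\s)$. By Proposition~\ref{stratum}(1), $I(J,w',\s)$ is a $\t\s$-stable union of connected components of this set. It lies in $J$, so it contains no letter of $w\in{}^J\tW$. Thus $\supp_\s(w)\subset\supp_\s(w')$, and $w=w'$ by symmetry.
\end{proof}

Let $\JJ'=\JJ_\t\cap IW_aI$, a subgroup of finite index in $\JJ_\t$. We recall the usual description of $\mathscr B$ \cite{Ti}. Its types are the $\t\s$-stable sets $K\subsetneq\tSS$. The faces of type $K$ correspond to the cosets in $\JJ'/(\JJ_\t\cap P_K)$, and two faces belong to a common alcove if and only if their cosets meet.

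For $w\in\EOc$ and a face $\Lambda=jQ_w$ of type $J(w,\s)$, put $\cn^o_\Lambda=jY(w)$. This is unambiguous by Lemma~\ref{types}. By Proposition~\ref{stratum}, the part of the basic locus inside $IW_aI/P$ is $\bigsqcup_\Lambda\cn^o_\Lambda$. The basic locus is the disjoint union of the translates of this part under $\JJ_\t/\JJ'$. This proves Theorem B(1).

\subsection{Closures of strata}
In view of \S\ref{building}, the next result implies Theorem C.

\begin{thm}\label{closure}
Let $F=\mathbb F_q((\epsilon))$, $w\in\EOc$ and $j\in\JJ_\t$. Then $Y(w)\to G(L)/P$ is an immersion. The closure of $jY(w)$ is the union of the strata $j'Y(w')$ with $w'\le w$ and $j'Q_{w'}\cap jQ_w\ne\emptyset$.
\end{thm}

\begin{proof}
We may take $j=1$, so the union in question is $\bigcup_{w'\le w}Q_wY(w')$. Put $K=\supp_\s(w)$. As for any classical Deligne-Lusztig variety, the closure of $Y^\flat(w)$ consists of the $gI\in P_K/I$ with $g\i\t\s(g)\in IxI$ for some $x\le w$. It is projective, so its image under $\pi$ is $\overline{Y(w)}$. This image is $Q_w$-stable and contains $Y(w')$ for $w'\le w$. This gives one inclusion.

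Conversely, let $gI$ be a boundary point, so that $x<w$. By \S\ref{inputs}(c), there are $h\in gP_{J\cap K}$ and $w'\in{}^{J\cap K}\tW$ with $h\i\t\s(h)\in Iw'I$. Since $h\in P_K$, we have $w'\in W_K\t$, and hence $w'\in{}^J\tW$. Also $w'\in W_JxW_J$, so $w'\in\EO$. Lemma~\ref{rigid} gives $\ell(w')\le\ell(x)<\ell(w)$. Thus $w'\in\EOc$ and $w'<w$. By Lang's theorem, $hI\in j'Y^\flat(w')$ for some $j'\in\JJ_\t$, and necessarily $j'\in P_K$. So $gP=hP\in Q_wY(w')$.

In particular, the image of the boundary is disjoint from the image of $Y^\flat(w)$. So $Y^\flat(w)$ is proper over an open subset of $G(L)/P$, and it maps injectively. The Frobenius has zero differential. Hence the tangent space of $Y^\flat(w)$ at $gI$ is that of the Schubert cell $\t\s(g)Iw\i I/I$. The map $\pi$ embeds this cell, because $w\i$ is minimal in $w\i W_J$. So $\pi$ is also unramified on $Y^\flat(w)\cong Y(w)$, and is therefore an immersion there.
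\end{proof}

\subsection{An example}
By Lemma~\ref{shape} and \eqref{threshold}, $\EOc$ is obtained from the initial segments of length at most $d(\t)$ of the reduced expressions of $t^\xi$. Proposition~\ref{stratum}(1) then gives the types of the faces.

Take $({}^2B\text{-}C_n,\o_1^\vee,\tSS-\{n\})$, one of the cases of \cite{RTW}. Here $\t\s$ acts trivially on $\tSS$, so $d(\t)=n$, and $t^\xi=s_n\cdots s_2s_1s_0s_2\cdots s_{n-1}\t$. Hence $\EOc$ consists of
\[
\t,\quad s_n\t,\quad\dots,\quad s_n\cdots s_2\t,\quad s_n\cdots s_2s_1\t,\quad s_n\cdots s_2s_0\t.
\]
The complements of the sets $J(w,\s)$ are $\{n\},\dots,\{2\},\{0,1\},\{0\},\{1\}$. So the strata are indexed by all vertices of $\mathscr B$ and by the edges of one type.

\end{document}
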